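\documentclass[preprint,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\cL}{{\cal L}}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title{Kirkwood-Buff theory in a finite cell: Partial enthalpies
and nonlocal correlations to all orders in the inverse particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the bulk partial enthalpies $\bar H_i$ and partial volumes
$\bar v_i$ of a mixture in terms of the correlations in a single finite
periodic cell at fixed temperature and pressure. For a closed mixture of
$N$ particles and any integer $k$, we give a formula with error
$O(N^{-k})$, which involves correlations among at most $2k$ distant
regions. The known pair formulas are the case $k=1$. If only one number
is conserved, as in the semigrand and osmotic ensembles and in
association reactions, we give pair formulas with no correction at any
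order in $1/N$. Their error is exponentially small in the cell length. We
also obtain the nonlocal correlations at fixed pressure to all orders,
and we treat general reacting mixtures. The forces are of finite range,
and we assume that the grand-canonical averages reach analytic bulk
limits exponentially fast. This is proved at low density and is the
usual hypothesis for one-phase liquids away from criticality.
\end{abstract}
\maketitle

\noindent{\bf 1. Introduction}\\
The Kirkwood-Buff (KB) theory \cite{KB} gives the partial volumes
$\bar v_i$ of a mixture in terms of the integrals $G_{ij}$ of the density
correlations. Caloric quantities follow if the energy fluctuations are
included \cite{Energy}. Onuki \cite{Onuki} developed this extension
systematically and expressed the partial enthalpies $\bar H_i$ in terms
of $G_{ij}$ and the energy-density integrals $J_i$. These integrals refer
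to an infinite open system. For a finite volume $V$ in the canonical and
isothermal-isobaric ($T$-$p$) ensembles, he gave the nonlocal parts of
the correlations to first order in $1/V$. He left reacting mixtures as a
future problem.

Liquid mixtures are mostly simulated in a closed periodic cell, where the
integrals defining $G_{ij}$ and $J_i$ are spoiled by the conservation
laws \cite{LP}. The remedies in use include sampling of subvolumes
\cite{Sub,Schnell}, shifting the tails of the pair distributions
\cite{Gang}, and extrapolating the structure factors to zero wave number
\cite{Rogers,Cheng}. The last method has recently been extended to many
components \cite{Savoj}. These methods remove the leading effect of the
constraints, but an ensemble correction of order $1/N$ remains, where $N$
is the particle number. The known expressions for it contain further
thermodynamic derivatives of the grand-canonical correlations
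\cite{LP,Sala,Rogers,Wang}. In heavy-ion physics, higher cumulants in a
part of a closed system have been related to the bulk susceptibilities,
in the limit of large volume \cite{Vov}. In open isobaric ensembles,
$\bar v_i$ and $\bar H_i$ are obtained by linear regression, on the
assumption that they are constant over the sampled compositions
\cite{Jose}. To our knowledge, no correlation formula has been shown to
give $\bar H_i$ from one closed system with an error smaller than
$O(1/N)$.

In this paper, we remove the finite-size error to any order. For a closed
mixture we express $\bar H_i$ and $\bar v_i$ in terms of $2k$-point
nonlocal correlations, with error $O(N^{-k})$ for any $k$ (see Eq.(24)).
The formula needs no particle insertion, no equation of state, and no
extrapolation in the size or the wave number. If only one number is
conserved, we find pair formulas for $G_{ij}$, $J_i$, $\bar v_i$, and
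$\bar H_i$ with exponentially small errors (see Eqs.(17) and (18)). Both
results follow from one representation of the $T$-$p$ averages, Eq.(10),
which also covers chemical reactions.

Section 2 will define the ensembles and state our assumption. In Section
3, we will reduce the $T$-$p$ averages to integrals of bulk quantities.
Sections 4 and 5 will treat systems with one conserved number and closed
mixtures, respectively. Section 6 will give explicit results for binary
mixtures. The longer derivations are placed in Appendices A-C.

\vspace{2mm}
\noindent{\bf 2. Bulk fluids and finite cells}\\
\noindent{\bf 2.1. Partial quantities in the bulk}\\
We consider $m$ species and use the notation of Ref.\cite{Onuki}. With
$B=1/k_BT$ and $\xi_i=B\mu_i$, the bulk pressure divided by $k_BT$ is a
function $\omega(B,\{\xi\})$ obeying $d\omega=-e\,dB+\sum_in_id\xi_i$.
Here $e$ is the energy density and $n_i$ are the number densities, with
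$n=\sum_in_i$. Fluctuating densities carry a caret, and
$\av{\hat q:\hat q'}$ is the space integral of the bulk correlation
$\av{\delta\hat q({\bm r})\delta\hat q'({\bm 0})}$. In particular,
\begin{equation}
\begin{split}
I_{ij}&=n_i\delta_{ij}+n_in_jG_{ij}=\av{\hat n_i:\hat n_j}
=\partial^2\omega/\partial\xi_i\partial\xi_j,\\
n_iJ_i&=\av{\hat e:\hat n_i}=-\partial^2\omega/\partial B\partial\xi_i .
\end{split}\tag{1}
\end{equation}
Let $\{I^{ij}\}$ be the inverse of $\{I_{ij}\}$, and set
$M_i=\sum_jI^{ij}n_jJ_j$ and $h=e+p$. The bulk formulas are
\cite{KB,Onuki}
\begin{equation}
\bar v_i=\frac{\sum_jI^{ij}n_j}{\sum_{j,l}I^{jl}n_jn_l},\qquad
\bar H_i=M_i+\bar v_i\Big(h-{\sum}_jM_jn_j\Big).\tag{2}
\end{equation}
They satisfy $\sum_in_i\bar v_i=1$ and $\sum_in_i\bar H_i=h$.

\vspace{2mm}
\noindent{\bf 2.2. Grand-canonical ensemble in a periodic cell}\\
The particles are classical and move in a periodic cube of volume
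$V=L^3$. The pair potentials vanish beyond a distance $R$ and are bounded
except for hard cores. The interaction energy of a particle added to any
allowed configuration is required to exceed a constant $-E_0$. This holds
if all pairs have hard cores or if the potentials are nonnegative. We
keep $L\ge L_{\rm min}>2R$. In $\hat e({\bm r})$, each pair energy is
shared equally by the two particles. Below, $c$ and $C$ denote positive
constants independent of the system size.

We place in the cell a fixed number of disjoint closed blocks
$D_0,D_1,\dots$, for example parallel slabs with gaps between them. They
are fixed in the scaled coordinates ${\bm r}/L$, so the gaps are
proportional to $L$. We consider variables $\hat A$ that depend only on
the particles within distance $R$ of the blocks. Let $\Xi_L$ and
$\av{\cdots}_L$ be the grand-canonical partition function and average.
{\it We assume that}
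\begin{equation}
\Xi_L=e^{V\omega}[1+O(e^{-cL})],\qquad
\av{\hat A}_L=a+O(e^{-cL}),\qquad \av{|\hat A|}_L\le CV,\tag{3}
\end{equation}
{\it uniformly for real $(B,\{\xi\})$ near the state considered. The
limits $\omega$ and $a$ are analytic there, $n_i>0$, and $\{I_{ij}\}$ is
positive definite.}

We need Eq.(3) for the following variables. Let $\hat q$ be a linear
combination of $\hat n_i$ and $\hat e$, with bulk average $q$, and let
$[\hat q]_j$ be its space average over $D_j$. Then
\begin{equation}
\hat A=[\hat q^{(0)}]_0[\hat q^{(1)}]_1\cdots[\hat q^{(j)}]_j,\qquad
a=q^{(0)}q^{(1)}\cdots q^{(j)} .\tag{4}
\end{equation}
In Section 5.3 we also allow the first factor to be
\begin{equation}
\hat W=[\hat q]_{S_0}\Big(\int_Sd{\bm r}\,\hat q'
-\int_{S'}d{\bm r}\,\hat q'\Big),
\qquad\text{with bulk average }\av{\hat q:\hat q'}.\tag{5}
\end{equation}
Here $S$ and $S'$ are separated balls in $D_0$ with a common radius
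proportional to $L$, and $S_0$ is concentric with $S$ and has half its
radius.

The assumption says that the {\it open} system has a finite correlation
length, so that separated blocks are independent. This is the standard
hypothesis for a one-phase state away from criticality \cite{Wang}. We
will derive it at low density in Appendix C. Nothing is assumed about the
constrained ensembles.

\vspace{2mm}
\noindent{\bf 2.3. Isobaric ensembles with conserved numbers}\\
We fix $s$ combinations of the particle numbers,
$K_\ell=\sum_i\nu_{\ell i}N_i$ $(1\le\ell\le s)$, and write their
densities as $\rho_\ell=\sum_i\nu_{\ell i}n_i$. The $\nu_{\ell i}$ are
nonnegative integers, and the columns of this matrix are required to
generate the lattice $\mathbb Z^s$. For a closed nonreacting mixture,
$\nu$ is the unit matrix. For a reacting mixture \cite{React},
$\nu_{\ell i}$ is the number of elementary units of type $\ell$ in a
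molecule of species $i$, and all energies are measured from a common
zero.

The corresponding bulk state $\{\xi^*\}$, which we call the reference
state, and its volume $V_0=L_0^3$ satisfy
\begin{equation}
\omega(B,\{\xi^*\})=Bp,\qquad K_\ell=V_0\rho_\ell^* .\tag{6}
\end{equation}
The $T$-$p$ average is defined by
\begin{equation}
\av{\hat A}_{Tp}=\frac{Y[\hat A]}{Y[1]},\qquad
Y[\hat A]=\int_{L_{\rm min}^3}^\infty dV\,e^{-BpV}\,
\Xi_L\av{\hat A\,\delta_{\nu N,K}}_L ,\tag{7}
\end{equation}
where $\xi=\xi^*$ and the Kronecker symbol imposes the constraints. A
shift of $\xi_i^*$ by $\sum_\ell\eta_\ell\nu_{\ell i}$ multiplies $Y$ by
a constant. Thus these $s$ combinations of the chemical potentials need
not be known in order to sample the ensemble.

We let $V_0$ grow while the reference state stays in a compact part of
the region where Eq.(3) holds. All our estimates are uniform there. The
symbol $\doteq$ will mean equality up to $O(e^{-cL_0})$.

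\vspace{2mm}
\noindent{\bf 3. Correlations in the $T$-$p$ ensembles}\\
\noindent{\bf 3.1. Reduction to the isobaric surface}\\
We choose a basis ${\bm b}^1,\dots,{\bm b}^s$ of $\mathbb R^s$ with
${\bm b}^1\cdot{\bm\rho}^*=1$ and ${\bm b}^\alpha\cdot{\bm K}=0$ for
$\alpha=2,\dots,s$. The neighboring bulk states are parametrized as
\begin{equation}
\xi_i=\xi_i^*+{\sum}_\ell\eta_\ell\nu_{\ell i},\qquad
{\bm\eta}=\tau{\bm b}^1+{\sum}_{\alpha\ge2}y_\alpha{\bm b}^\alpha,\qquad
w(\tau,y)=\omega-Bp .\tag{8}
\end{equation}
The variables $\hat u_\alpha={\bm b}^\alpha\cdot\hat{\bm\rho}$ measure
the local deviation from the overall composition. Their bulk averages
$u_\alpha=\partial w/\partial y_\alpha$ vanish in the reference state,
where $\partial w/\partial\tau=1$. The matrix
$\Sigma_{\alpha\beta}=\av{\hat u_\alpha:\hat u_\beta}^*$ is positive
definite. Hence $w=0$ defines an analytic {\it isobaric surface}
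$\tau=\tau_p(y)$, on which
\begin{equation}
\tau_p=-\frac12{\sum}_{\alpha,\beta}\Sigma_{\alpha\beta}y_\alpha y_\beta
+O(y^3),\qquad
u_\alpha={\sum}_\beta\Sigma_{\alpha\beta}y_\beta+O(y^2).\tag{9}
\end{equation}
Either $y$ or $u$ can serve as coordinates on this surface.

In Appendix A, we will derive from Eq.(3) the representation
\begin{equation}
Y[\hat A]\doteq{\cal J}\int_{|\vartheta|\le\delta'}
\frac{d^{s-1}\vartheta}{(2\pi)^{s-1}}\,
\frac{a}{\partial w/\partial\tau}\,e^{-V_0\tau_p}.\tag{10}
\end{equation}
The integrand is taken on the isobaric surface at $y=\ii\vartheta$,
$\delta'$ is a small constant, and
${\cal J}=|\det({\bm b}^1,\dots,{\bm b}^s)|$. Each constraint brings in
one Fourier integral, and the integration over $V$ reduces one of them to
the residue at a simple pole. Since $Y[1]$ is of order $V_0^{-(s-1)/2}$,
we obtain
\begin{equation}
\av{\hat A}_{Tp}\doteq\cL[a],\tag{11}
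\end{equation}
where $\cL[a]$ is the integral in Eq.(10) divided by the same integral
with $a=1$. The functional $\cL$ is linear but in general not positive.
It is the same for all variables, and it involves $a$ only at the imposed
temperature and pressure.

\vspace{2mm}
\noindent{\bf 3.2. Orders of the nonlocal correlations}\\
We set $\epsilon=V_0^{-1/2}$ and define the cumulants of $\cL$ from its
moments in the usual way. For an analytic function $f=O(|u|^j)$ on the
isobaric surface, we have
\begin{equation}
\cL[f]=O(\epsilon^j)\quad(j\text{ even}),\qquad
\cL[f]=O(\epsilon^{j+1})\quad(j\text{ odd}).\tag{12}
\end{equation}
The cumulants of the $u_\alpha$ satisfy
\begin{equation}
\kappa_\alpha=O(\epsilon^2),\qquad
\kappa_{\alpha\beta}=-\epsilon^2\Sigma_{\alpha\beta}+O(\epsilon^4),\qquad
\kappa_{\alpha_1\cdots\alpha_j}=O(\epsilon^{2j-2}).\tag{13}
\end{equation}

To derive these, we note that
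${\rm Re}\,\tau_p(\ii\vartheta)\ge c|\vartheta|^2$. Laplace's method then
gives a complete asymptotic series, whose terms are the Wick diagrams. A
line carries $\epsilon^2\Sigma^{-1}$. A vertex from $V_0\tau_p$ has at
least three legs and carries $\epsilon^{-2}$. The vertices from
$\ln(\partial w/\partial\tau)$ and from the averaged functions are of
order one. A diagram with $l$ lines and $v$ vertices from $V_0\tau_p$ is
thus of order $\epsilon^{2(l-v)}$. In Eq.(12) we have $2l\ge j+3v$, so
the exponent is even and at least $j$. A cumulant of order $j$ consists
of connected diagrams with $j$ external vertices, for which
$l\ge j+v-1$. Finally, $u\cong\ii\Sigma\vartheta$ gives the leading term
of $\kappa_{\alpha\beta}$.

\vspace{2mm}
\noindent{\bf 4. Systems with one conserved number}\\
\noindent{\bf 4.1. Absence of power-law corrections}\\
We first take $s=1$, with $K=\sum_i\nu_iN_i$ and $\rho=\sum_i\nu_in_i$.
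This case includes pure fluids and the semigrand ensemble \cite{Kofke},
where all $\nu_i=1$. It also includes a fixed amount of solute in osmotic
equilibrium with a mixture solvent, and any set of isomerization or
association reactions of one kind of monomer.

For $s=1$ no integral is left in Eq.(10), and ${\cal J}=1/\rho^*$.
Therefore,
\begin{equation}
Y[\hat A]\doteq a^*/\rho^*,\qquad \av{\hat A}_{Tp}\doteq a^* .\tag{14}
\end{equation}
Thus the nonlocal correlations vanish {\it to all orders} in $1/V_0$. The
vanishing of the first-order term for pure fluids was noted in
Ref.\cite{Onuki}.

Next we set $\hat A=[\hat\rho]_0$. Its mean at given $V$ is $K/V$ by
translational invariance, and Eq.(14) gives $Y[\hat A]\doteq1$. For
$s=1$, every bulk state is the reference state for its own pressure, with
$V_0=K/\rho$. We can therefore drop the asterisks and write, for all
$(B,\{\xi\})$ in a neighborhood,
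\begin{equation}
F(B,\{\xi\})\equiv\int dV\,\frac KV\,e^{-V\omega}\,
\Xi_L\av{\delta_{\nu N,K}}_L\doteq1 .\tag{15}
\end{equation}
The weight $dV/V$ was proposed earlier from the counting of volume states
and is known as the shell-molecule weight \cite{Shell}. We denote the
average with this weight by $\av{\cdots}_{\rm sh}$. It equals
$\av{V^{-1}\cdots}_{Tp}/\av{V^{-1}}_{Tp}$.

In $F$, a microscopic state with energy $E$ depends on the parameters
through the factor $\exp[\sum_i\xi_iN_i-BE-V\omega]$. We will show in
Appendix B that the first and second derivatives of $F$ are exponentially
small. Let $Q$ and $Q'$ be any of $N_1,\dots,N_m,E$, with bulk densities
$q$ and $q'$, and set $\Delta Q=Q-qV$. Differentiating $F$ once and twice
then gives
\begin{equation}
\av{\Delta Q}_{\rm sh}\doteq0,\qquad
\av{\Delta Q\,\Delta Q'}_{\rm sh}\doteq
\av{V}_{\rm sh}\av{\hat q:\hat q'} .\tag{16}
\end{equation}
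These have the form of Wald's identities for a stopped random walk
\cite{Wald}, with $V$ in the role of the stopping time.

\vspace{2mm}
\noindent{\bf 4.2. Partial enthalpies and reaction enthalpies}\\
The first relation in Eq.(16) gives
$q\doteq\av{Q}_{\rm sh}/\av{V}_{\rm sh}$ and $\av{V}_{\rm sh}\doteq V_0$.
The second gives all the bulk integrals in terms of the fluctuations of
the whole cell:
\begin{equation}
I_{ij}\doteq
\frac{\av{(N_i-n_iV)(N_j-n_jV)}_{\rm sh}}{\av{V}_{\rm sh}},\qquad
n_iJ_i\doteq
\frac{\av{(E-eV)(N_i-n_iV)}_{\rm sh}}{\av{V}_{\rm sh}} .\tag{17}
\end{equation}
Equation (2) now yields $\bar v_i$ and $\bar H_i$ with exponentially
small errors.

There is also a direct form. Consider the two combinations
$V-\sum_j\bar v_jN_j=-\sum_j\bar v_j\Delta N_j$ and
$E+pV-\sum_j\bar H_jN_j=\Delta E-\sum_j\bar H_j\Delta N_j$. From Eq.(2),
both $\sum_jI_{ij}\bar v_j$ and $n_iJ_i-\sum_jI_{ij}\bar H_j$ are
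proportional to $n_i$. By Eq.(16), each combination thus has zero mean,
and its correlation with $\Delta N_i$ is proportional to $n_i$. The
constraint gives
$N_i=n_iV_0+\Delta N_i-(n_i/\rho)\sum_j\nu_j\Delta N_j$, so the
correlation with $N_i$ cancels. We obtain
\begin{equation}
{\sum}_j\av{N_iN_j}_{\rm sh}\bar v_j\doteq\av{N_iV}_{\rm sh},\qquad
{\sum}_j\av{N_iN_j}_{\rm sh}\bar H_j\doteq\av{N_i(E+pV)}_{\rm sh}.
\tag{18}
\end{equation}
The matrix $\av{N_iN_j}_{\rm sh}$ is the sum of $V_0^2n_in_j$ and a
covariance matrix of order $V_0$, whose only null vector is $\{\nu_i\}$.
Since $\sum_i\nu_in_i>0$, its eigenvalues exceed $cV_0$. The solution of
Eq.(18) is therefore exponentially accurate.

We add two remarks.\\
(i) Equations (18) are the normal equations of the regression proposed in
Ref.\cite{Jose}. For $s=1$ and the weight $dV/V$, that regression is thus
exact to all orders, even though $\bar v_i$ and $\bar H_i$ depend on the
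composition. The same holds for the reaction enthalpies and volumes,
which are linear combinations of these quantities.\\
(ii) As a check, take an ideal gas of monomers and dimers with bulk mole
fractions $x_1$ and $x_2$, where $K=N_1+2N_2$ and we can set
$L_{\rm min}=0$. Then $F/K$ is the coefficient of $t^K$ in
$-\ln(1-x_1t-x_2t^2)=-\ln[(1-t)(1+x_2t)]$, so that
\begin{equation}
F=1+(-x_2)^K ,\tag{19}
\end{equation}
in agreement with Eq.(15).

\vspace{2mm}
\noindent{\bf 5. Closed mixtures}\\
\noindent{\bf 5.1. Partial quantities from nonlocal correlations}\\
We now fix all the $N_i$, set $x_i=N_i/N$, and choose
$\hat u_\alpha=\hat n_\alpha-x_\alpha\hat n$ for $\alpha=2,\dots,m$. We
regard $n$ and $e$ as functions of $u$ on the isobaric surface. Suppose
that $dN_i$ particles are added to the bulk fluid in the reference state
at fixed $T$ and $p$. Then $Vdu_\alpha=(\delta_{i\alpha}-x_\alpha)dN_i$,
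$Vdn=(1-n\bar v_i)dN_i$, and $Vde=(\bar H_i-h\bar v_i)dN_i$. Hence, at
$u=0$,
\begin{equation}
n\bar v_i=1-{\sum}_\alpha(\delta_{i\alpha}-x_\alpha)
\frac{\partial n}{\partial u_\alpha},\qquad
\bar H_i=h\bar v_i+{\sum}_\alpha(\delta_{i\alpha}-x_\alpha)
\frac{\partial e}{\partial u_\alpha}.\tag{20}
\end{equation}
It remains to find the value and the gradient of a bulk function $q(u)$
at $u=0$ from the finite cell.

We write a monomial $u_{\alpha_1}\cdots u_{\alpha_j}$ as $u^\sigma$,
where $\sigma$ is a multi-index of degree $|\sigma|=j$. By Eqs.(4) and
(11), the correlations among separated blocks are
\begin{equation}
\begin{split}
U_\sigma&=\av{[\hat u_{\alpha_1}]_1\cdots[\hat u_{\alpha_j}]_j}_{Tp}
\doteq\cL[u^\sigma],\\
A_\sigma&=\av{[\hat q]_0[\hat u_{\alpha_1}]_1\cdots
[\hat u_{\alpha_j}]_j}_{Tp}\doteq\cL[qu^\sigma].
\end{split}\tag{21}
\end{equation}
We fix an integer $k\ge1$ and use $2k$ blocks, relabeled as needed. They
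provide $A_\sigma$ for $|\sigma|\le2k-1$ and $U_\sigma$ for
$|\sigma|\le2k$, and hence the cumulants of $u$ up to order $2k$. For
$|\sigma|>2k$ we {\it redefine} $U_\sigma$ by the moment-cumulant
formula, with all cumulants of order above $2k$ set equal to zero. We
then solve the linear equations
\begin{equation}
\sum_{|\sigma'|\le2k-1}U_{\sigma+\sigma'}\Lambda_{\sigma'}[q]=A_\sigma
\qquad(|\sigma|\le2k-1).\tag{22}
\end{equation}
Let $\Lambda_0$ and $\Lambda_\alpha$ be the unknowns belonging to the
monomials $1$ and $u_\alpha$. We will show in the next subsection that,
{\it for large $V_0$, Eq.(22) has a unique solution, and}
\begin{equation}
\Lambda_0[q]=q(0)+O(V_0^{-k}),\qquad
\Lambda_\alpha[q]=\frac{\partial q}{\partial u_\alpha}(0)+O(V_0^{-k}).
\tag{23}
\end{equation}
Substitution into Eq.(20) gives our main result:
\begin{equation}
\begin{split}
\bar v_i&=\frac1{\Lambda_0[n]}\Big(1-{\sum}_\alpha
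(\delta_{i\alpha}-x_\alpha)\Lambda_\alpha[n]\Big)+O(N^{-k}),\\
\bar H_i&=(\Lambda_0[e]+p)\,\bar v_i+{\sum}_\alpha
(\delta_{i\alpha}-x_\alpha)\Lambda_\alpha[e]+O(N^{-k}).
\end{split}\tag{24}
\end{equation}
All the inputs are equilibrium averages at one set of $(T,p,\{N\})$. For
$k=1$ and $m=2$ these are Eqs.(64) and (68) of Ref.\cite{Onuki}, with the
bulk variances read off from the nonlocal pair correlations.

\vspace{2mm}
\noindent{\bf 5.2. Derivation of the error bound}\\
Equation (22) is formally a least-squares fit of a polynomial to $q(u)$,
and raising the degree to reduce the bias is familiar in statistics
\cite{Fan}. Here, however, $\cL$ has a negative variance and the high
moments are truncated, so a separate argument is needed. We omit
exponentially small terms, since they are multiplied only by powers of
$\epsilon$.

We first examine the matrix. By Eq.(13), a cumulant of order $j\ge2$
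divided by $\epsilon^j$ is $O(\epsilon^{j-2})$, and the first cumulant
divided by $\epsilon$ is $O(\epsilon)$. Only the pairings survive in the
scaled moments, so
\begin{equation}
{\cal U}_{\sigma\sigma'}\equiv
\epsilon^{-|\sigma|-|\sigma'|}U_{\sigma+\sigma'}
=\ii^{|\sigma|}\,{\cal G}_{\sigma\sigma'}\,\ii^{|\sigma'|}+O(\epsilon).
\tag{25}
\end{equation}
Here ${\cal G}_{\sigma\sigma'}$ is the average of $z^{\sigma+\sigma'}$
over a real centered Gaussian vector $z$ with covariance $\Sigma$. It is
the Gram matrix of independent monomials and is positive definite. Thus
${\cal U}$ has a bounded inverse for small $\epsilon$. Moreover,
${\cal G}$ has no elements between even and odd degrees. The elements of
${\cal U}^{-1}$ between even and odd degrees are therefore $O(\epsilon)$.

Next we write $q=\sum_{|\sigma|\le2k-1}q_\sigma u^\sigma+g$, where
$g=O(|u|^{2k})$ is the Taylor remainder. The scaled errors
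$d_\sigma=\epsilon^{|\sigma|}(\Lambda_\sigma[q]-q_\sigma)$ obey
\begin{equation}
{\sum}_{\sigma'}{\cal U}_{\sigma\sigma'}d_{\sigma'}
=\epsilon^{-|\sigma|}\cL[u^\sigma g]
+\epsilon^{-|\sigma|}{\sum}_{\sigma'}
\big(\cL[u^{\sigma+\sigma'}]-U_{\sigma+\sigma'}\big)q_{\sigma'} .
\tag{26}
\end{equation}
By Eq.(12), the first term on the right is $O(\epsilon^{2k})$ for even
$|\sigma|$ and $O(\epsilon^{2k+1})$ for odd $|\sigma|$. In the second
term, the bracket consists of products of cumulants in which at least one
factor has order $2k+1$ or more. It is therefore
$O(\epsilon^{|\sigma|+|\sigma'|+2k-1})$. It vanishes unless
$|\sigma|+|\sigma'|\ge2k+1$, which requires $|\sigma'|\ge2$. The second
term is thus $O(\epsilon^{2k+1})$.

Applying ${\cal U}^{-1}$, we find $d_\sigma=O(\epsilon^{2k})$ for even
$|\sigma|$ and $d_\sigma=O(\epsilon^{2k+1})$ for odd $|\sigma|$. The
cases $|\sigma|=0$ and $1$ are Eq.(23).

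\vspace{2mm}
\noindent{\bf 5.3. Reacting mixtures and the canonical ensemble}\\
The derivation of Eq.(23) used only Eqs.(11)-(13). It therefore has the
following further consequences.\\
(i) We may replace $[\hat q]_0$ in Eq.(21) by $\hat W$ in Eq.(5). Then
$\Lambda_0$ gives $\av{\hat q:\hat q'}$, so all the $G_{ij}$ and $J_i$
are obtained with error $O(V_0^{-k})$.\\
(ii) For a reacting mixture with any $s\ge2$, we use the $\hat u_\alpha$
of Section 3.1. Then $\Lambda_0$ gives $n_i$, $e$, $I_{ij}$, and $J_i$
for all the species. Equation (2) yields $\bar v_i$ and $\bar H_i$ of
each reactant and product, and hence the reaction volumes and enthalpies,
with error $O(V_0^{-k})$.\\
(iii) At fixed $V$, the second and third steps in Appendix A give Eq.(11)
with an $s$-fold integral over ${\bm\eta}=\ii{\bm\theta}$. Its weight is
$\exp[V(w-\ii{\bm\theta}\cdot{\bm\rho}^*)]$. Equations (12) and (13) hold
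for the $s$ variables $u_\ell=\rho_\ell-K_\ell/V$ by the same argument,
and so does Eq.(23). For a nonreacting mixture, we obtain
$M_i=\partial e/\partial n_i$, $G_{ij}$, and $J_i$ from the canonical
ensemble with error $O(V^{-k})$.

\vspace{2mm}
\noindent{\bf 6. Binary mixtures}\\
\noindent{\bf 6.1. Nonlocal correlations to all orders}\\
For a closed binary mixture we take ${\bm b}^1=(1,1)/n^*$ and
${\bm b}^2=(-x_2,x_1)$. Then $y$ is the deviation of $\xi_2-\xi_1$, and
$u=n(X-x_2)$ with $X=n_2/n$. On the isobar, a prime will denote $d/du$,
and we define $\Gamma(u)=n\,du/dy$. We have $\Gamma(0)=n^3\chi$, where
$\chi=\av{\hat u:\hat u}/n^2$ is the concentration susceptibility.

The weight in Eq.(10) is proportional to $e^{-V_0\tau_p}/n$, and
$V_0\,d\tau_p/dy=-Nu/n$. Integration by parts in $y$ thus gives
\begin{equation}
\cL[uf]\doteq-\frac1N\cL[\Gamma f'] .\tag{27}
\end{equation}
We apply this to $[f(u)-f(0)]/u$ and iterate. For any $k$ we find
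\begin{equation}
\cL[f]=\sum_{j=0}^{k-1}\frac{({\cal D}^jf)(0)}{(-N)^j}+O(N^{-k}),\qquad
{\cal D}f=\Gamma\frac d{du}\,\frac{f(u)-f(0)}u .\tag{28}
\end{equation}
The correlation between separated blocks of two densities $\hat q$ and
$\hat f$ is $\cL[qf]-\cL[q]\cL[f]$. To second order, Eq.(28) gives
\begin{equation}
\av{\delta[\hat q]_0\,\delta[\hat f]_1}_{Tp}
=-\frac\Gamma Nq'f'
+\frac{\Gamma}{2N^2}\big[(\Gamma q'f')''-\Gamma q''f''\big]+O(N^{-3}),
\tag{29}
\end{equation}
where the functions are taken at $u=0$. The first term is Eq.(60) of
Ref.\cite{Onuki}.

\vspace{2mm}
\noindent{\bf 6.2. Pair formula and four-point formula}\\
The multi-index is now an integer, and $U_1=0$ by translational
invariance. For $k=1$ the slope is
$A_1/U_2\doteq\cL[\Gamma q']/\cL[\Gamma]$. From Eq.(28),
\begin{equation}
A_0=q-\frac{\Gamma q''}{2N}+O(N^{-2}),\qquad
\frac{A_1}{U_2}=q'-\frac1N\Big(\Gamma'q''+\frac12\Gamma q'''\Big)
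+O(N^{-2}).\tag{30}
\end{equation}
The pair formula thus does have an error of order $1/N$. For example, let
the two species be identical except for a weak extra potential between
unlike particles. To lowest order, $\Gamma=n^2X(1-X)$ and the varying
part of $e$ is proportional to $X(1-X)$. Equation (27) then gives
$A_1/U_2=e'N/(N-2)$, consistently with Eq.(30).

The error is removed by the three- and four-point correlations. With
$P_j=A_j-A_0U_j-A_1U_{j+1}/U_2$, we have
\begin{equation}
q=A_0-\frac{P_2}{2U_2}+O(N^{-2}),\qquad
q'=\frac{A_1}{U_2}-\frac{P_3}{2U_2^2}+\frac{U_3P_2}{U_2^3}+O(N^{-2}).
\tag{31}
\end{equation}
To verify this, we insert $q=\sum_jq_ju^j$ into Eq.(21). Equation (13)
gives $U_4=3U_2^2+O(N^{-3})$, $U_5=10U_2U_3+O(N^{-4})$, and
$U_6=15U_2^3+O(N^{-4})$. Hence,
\begin{equation}
\begin{split}
A_0&=q_0+q_2U_2+O(N^{-2}),\qquad
A_1/U_2=q_1+q_2U_3/U_2+3q_3U_2+O(N^{-2}),\\
P_2&=2q_2U_2^2+O(N^{-3}),\qquad
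P_3=6q_2U_2U_3+6q_3U_2^3+O(N^{-4}).
\end{split}\tag{32}
\end{equation}
Elimination of $q_2$ and $q_3$ yields Eq.(31). Using it for $q=n$ and
$e$, we obtain $\bar v_2=(1-x_1n')/n$ and $\bar H_2=h\bar v_2+x_1e'$ with
error $O(N^{-2})$. For species 1, $x_1$ is replaced by $-x_2$.

\vspace{2mm}
\noindent{\bf 6.3. Number of blocks required}\\
The number $2k$ cannot be lowered in a general rule based on Eq.(21). Let
$\pi(u)$ be the monic polynomial of degree $2k-1$ with $\cL[u^j\pi]=0$
for $j\le2k-2$. By the argument for Eq.(25), it exists for large $N$, and
after scaling it tends to a Hermite polynomial of imaginary argument. Its
coefficients are bounded, and
$\pi'(0)=(2k-1)!!\,(\Sigma/V_0)^{k-1}[1+o(1)]$.

The functions $q$ and $q+\pi$ give the same $A_0,\dots,A_{2k-2}$, but
their slopes differ at order $N^{1-k}$. Thus no rule using only these
data and the $U_j$ can have error $o(N^{1-k})$ uniformly over polynomials
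$q$ of degree $2k-1$ with bounded coefficients.

\vspace{2mm}
\noindent{\bf 7. Summary and remarks}\\
We have related the bulk partial enthalpies and partial volumes to
correlations in one finite cell, to all orders in the inverse size.

In Section 3, we have written the $T$-$p$ averages as integrals over the
isobaric surface in Eq.(10). Their dimension is one less than the number
of conserved quantities.

In Section 4, we have treated one conserved number, for which no integral
remains. The pair formulas (17) and (18) then hold up to exponentially
small terms.

In Section 5, we have obtained Eq.(24) for closed mixtures, with error
$O(N^{-k})$ for any $k$. We have extended it to reacting mixtures and to
the canonical ensemble.

In Section 6, we have given the full series for the nonlocal correlations
in binary mixtures in Eq.(28), and the explicit four-point formula (31).

We close with the limits of these results.\\
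(i) Equation (3) is proved only at low density. For dense liquids it
remains an assumption. Critical points, Coulomb forces, and untruncated
dispersion forces are not covered.\\
(ii) Our bounds are asymptotic, and their constants depend on $k$ and on
the state. The gaps between the blocks must well exceed the correlation
length, which limits the useful $k$ in a given cell.\\
(iii) We have treated only the systematic error. The sampling error of
the higher correlations is expected to grow with $k$. We have performed
no simulations, and the best balance between the two errors remains to be
studied.

\vspace{1mm}
\noindent{\bf Data availability}: No data were generated in this work.

\vspace{2mm}
\noindent{\bf Appendix A. Derivation of Eq.(10)}\\
Let $Z({\bm\eta})$ be $e^{-BpV}\Xi_L\av{\hat A}_L$ at the chemical
potentials in Eq.(8). As an unnormalized sum, it is analytic for complex
${\bm\eta}$ with small real part. By Eq.(3),
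$|Z({\bm\eta})|\le CVe^{Vw({\rm Re}\,{\bm\eta})}$. The Fourier
representation of the constraints gives
\begin{equation}
Y[\hat A]=\int dV\int_{[-\pi,\pi]^s}\frac{d^s\theta}{(2\pi)^s}\,
e^{-\ii{\bm\theta}\cdot{\bm K}}Z(\ii{\bm\theta}).\tag{A1}
\end{equation}
We proceed in four steps. Powers of $V_0$ multiplying exponentially small
terms are absorbed by lowering $c$.

First, we restrict the volume. For real $\tau$ we have
$\delta_{\nu N,K}\le\exp[\tau{\bm b}^1\cdot(\nu{\bm N}-{\bm K})]$. The
integrand in Eq.(7) is thus bounded in modulus by
$CV\exp[Vw(\tau,0)-V_0\tau]$. We fix $\tau_0>0$ so small that
$w(\tau_0,0)\le3\tau_0/2$ and $w(-\tau_0,0)\le-3\tau_0/4$. For $V<V_0/2$,
the choice $\tau=\tau_0$ makes the exponent smaller than $-V_0\tau_0/4$.
For $V>2V_0$, the choice $\tau=-\tau_0$ makes it smaller than
$-V\tau_0/4$. Only the range $V_0/2\le V\le2V_0$ need be kept.

Second, we restrict ${\bm\theta}$, using the conditioning method of
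Dobrushin and Tirozzi \cite{DT}. The region on which $\hat A$ does not
depend contains at least $cV$ cubes of side $3R$, separated from each
other by more than $R$. Given all the particles outside these cubes,
$\hat A$ is fixed and the cubes are independent in the grand-canonical
ensemble. Let $z_i\propto e^{\xi_i^*}$ be the activities. The conditional
partition function of a cube is at most $\exp(27R^3e^{BE_0}\sum_iz_i)$.
The empty cube has weight 1, and a single particle of species $i$ in its
central part has weight $z_iR^3$. Each of these events thus has
probability at least some $p_0>0$, whatever the surroundings.

We set $\varphi_i=\sum_\ell\theta_\ell\nu_{\ell i}$ and let $P({\bm N})$
be the conditional distribution of the particle numbers in a cube. Then
\begin{equation}
\begin{split}
\Big|\sum_{\bm N}P({\bm N})e^{\ii{\bm\varphi}\cdot{\bm N}}\Big|^2
&=1-\sum_{{\bm N},{\bm N}'}P({\bm N})P({\bm N}')
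[1-\cos{\bm\varphi}\cdot({\bm N}-{\bm N}')]\\
&\le1-2p_0^2{\sum}_i(1-\cos\varphi_i).
\end{split}\tag{A2}
\end{equation}
Since the columns of $\nu$ generate $\mathbb Z^s$, each $\theta_\ell$ is
a fixed integer combination of the $\varphi_i$. Hence
$|1-e^{\ii\theta_\ell}|\le C\sum_i|1-e^{\ii\varphi_i}|$, and the last sum
in Eq.(A2) is at least $c|{\bm\theta}|^2$. Multiplying over the cubes, we
find
\begin{equation}
|Z(\ii{\bm\theta})|\le CV\exp(-cV|{\bm\theta}|^2).\tag{A3}
\end{equation}
For any fixed $\gamma>0$, the region $|{\bm\theta}|>\gamma/L_0$ therefore
contributes $O(e^{-cL_0})$.

Third, we continue Eq.(3) to $|{\bm\theta}|\le\gamma/L_0$. For a real
unit vector ${\bm v}$, consider
\begin{equation}
f(\zeta)=Z(\zeta{\bm v})e^{-Vw(\zeta{\bm v})}-a(\zeta{\bm v}),\qquad
|\zeta|\le2\gamma/L_0 .\tag{A4}
\end{equation}
On the real diameter of this disc, Eq.(3) gives $|f|\le Ce^{-c_1L_0}$. By
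Taylor's formula,
$w({\bm v}\,{\rm Re}\,\zeta)-{\rm Re}\,w(\zeta{\bm v})
\le C({\rm Im}\,\zeta)^2$, so $|f|\le CV_0e^{C_1\gamma^2L_0}$ in the
whole disc. Here $c_1$ and $C_1$ do not depend on $\gamma$. The
two-constants theorem \cite{Rans} bounds $\ln|f|$ in a half-disc by the
mean of its bounds on the diameter and on the arc, weighted with their
harmonic measures. At $\zeta=\ii t$ with $|t|\le\gamma/L_0$, the measure
of the diameter is at least $1-(4/\pi)\arctan(1/2)>1/3$. Thus,
\begin{equation}
|f(\ii t)|\le CV_0\exp[(C_1\gamma^2-c_1/3)L_0].\tag{A5}
\end{equation}
We choose $\gamma$ so that the exponent is negative. Since
${\rm Re}\,w(\ii{\bm\theta})\le-c|{\bm\theta}|^2$ for small
${\bm\theta}$, we may replace $Z$ by $ae^{Vw}$. For the same reason, we
may then enlarge the domain to $\tau\in[-\ii\delta,\ii\delta]$ and
$y=\ii\vartheta$ with $|\vartheta|\le\delta'$, where $\delta$ and
$\delta'$ are small constants.

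Fourth, we integrate over $V$. Using ${\bm\eta}\cdot{\bm K}=V_0\tau$, we
obtain
\begin{equation}
Y[\hat A]\doteq{\cal J}\int\frac{d^{s-1}\vartheta}{(2\pi)^{s-1}}
\int_{-\ii\delta}^{\ii\delta}\frac{d\tau}{2\pi\ii}\,\frac aw
\Big[e^{V_0(2w-\tau)}-e^{V_0(w/2-\tau)}\Big].\tag{A6}
\end{equation}
We extract the pole as in renewal theory \cite{Feller}. At $y=0$ we have
$w=\tau+w_2\tau^2+O(\tau^3)$ with $w_2>0$. On the circle $|\tau|=\delta$,
with $x={\rm Re}\,\tau$, this gives
\begin{equation}
\begin{split}
{\rm Re}(2w-\tau)&=x(1+4w_2x)-2w_2\delta^2+O(\delta^3),\\
{\rm Re}(w/2-\tau)&=-x(1/2-w_2x)-w_2\delta^2/2+O(\delta^3).
\end{split}\tag{A7}
\end{equation}
For small $\delta$, the first is below a negative constant on the left
semicircle, and the second is so on the right semicircle. Also,
$|w|>\delta/2$ on the circle, and $w$ has one simple zero inside. By
continuity and Rouch\'e's theorem, all this persists for $|y|\le\delta'$
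if $\delta'$ is small enough. The zero is $\tau_p(y)$.

The full integrand in Eq.(A6) is regular at $w=0$, so we move the path to
the left semicircle. The first term is then $O(e^{-cV_0})$. For the
second term we move the path on to the right semicircle, where it is also
$O(e^{-cV_0})$. In doing so we cross the pole, which contributes
$ae^{-V_0\tau_p}/(\partial w/\partial\tau)$. This proves Eq.(10).

\vspace{2mm}
\noindent{\bf Appendix B. Differentiation of Eq.(15)}\\
We write $\lambda=(\xi_1,\dots,\xi_m,-B)$ and first bound the moments of
$Q$ and $V$. We insert a factor $e^{t(V\pm Q)}$ into $F$ and use
$\delta_{\nu N,K}\le\exp[\tau_0(K-\sum_i\nu_iN_i)]$ with a small fixed
$\tau_0>0$. By Eq.(3), the result is at most
\begin{equation}
Ce^{\tau_0K}\int dV\,\frac KV\,
\exp\big(V[\omega(\lambda')-\omega(\lambda)+t]\big).\tag{B1}
\end{equation}
Here $\lambda'$ is obtained by lowering each $\xi_i$ by $\tau_0\nu_i$ and
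shifting the parameter conjugate to $Q$ by $\pm t$. Since $\rho>0$, the
square bracket is negative for a small fixed $t>0$. Hence
$\av{e^{t(V+|Q|)}}_{\rm sh}\le e^{CK}$. The probability that $V+|Q|>x$ is
then at most $e^{CK-tx}$, so its moment of order $j$ is $O(V_0^j)$.

It follows that the second and third derivatives of $F$ with respect to
$\lambda$ are $O(V_0^3)$. On the other hand, $|F-1|\le Ce^{-cL_0}$ in a
fixed neighborhood. We approximate the first and second derivatives by
difference quotients with step $e^{-cL_0/3}$. The quotients and their
truncation errors are both $O(V_0^3e^{-cL_0/3})$. Finally,
\begin{equation}
\frac{\partial F}{\partial\lambda_Q}=F\av{\Delta Q}_{\rm sh},\qquad
\frac{\partial^2F}{\partial\lambda_Q\partial\lambda_{Q'}}
=F\Big[\av{\Delta Q\,\Delta Q'}_{\rm sh}-\av{V}_{\rm sh}
\frac{\partial^2\omega}{\partial\lambda_Q\partial\lambda_{Q'}}\Big],
\tag{B2}
\end{equation}
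which together with Eq.(1) gives Eq.(16).

\vspace{2mm}
\noindent{\bf Appendix C. Validity of Eq.(3) at low density}\\
We use the convergence theorem for the Mayer series \cite{Ruelle}. For
stable pair potentials with integrable Mayer functions, there is a
$z_0>0$, independent of $L$, such that $\Xi_L\ne0$ for complex activities
$|z_i|\le z_0$. There $V^{-1}\ln\Xi_L$ and the distribution functions of
any fixed order are analytic and are bounded uniformly in $L$ and in the
positions. The same holds for their bulk limits, and the bounds are
uniform in a small complex neighborhood of $B$.

For the variables in Eqs.(4) and (5), $\av{\hat A}_L$ is a finite sum of
integrals of such distribution functions and is bounded by $CV$. For real
activities the same bound holds for $\av{|\hat A|}_L$. In the Mayer
graphs, every field point is joined to a root by a chain of bonds, each
no longer than $R$. If $c'$ is small, a graph with fewer than $c'L/R$
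points can neither link two blocks nor wind around the cell, as in the
argument of Lebowitz and Percus \cite{LP}. For $\hat W$, the graphs in
which $\hat q$ and $\hat q'$ are disconnected cancel between $S$ and
$S'$, while the connected ones lie inside $S$.

Therefore, the activity series of $\av{\hat A}_L$ and $a$ agree below
order $c'L/R$, and so do those of $V^{-1}\ln\Xi_L$ and $\omega$. For
$|z_i|\le z_0/2$, Cauchy's estimate bounds both differences by
$CV2^{-c'L/R}$. In addition, $n_i$ and $I_{ij}$ equal $z_i$ and
$z_i\delta_{ij}$ to leading order, which gives the required positivity at
small activities. This proves Eq.(3) at low density.

\end{document}
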